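\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Dom{\mathcal D}
\def\Sing{\mathcal E}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\open#1{\mathring{#1}}
\def\csym{{}^c\!\boldsymbol\sigma}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rg}{rg}

\begin{document}
\title[Minimal growth for elliptic cone operators]{An elementary proof of
minimal growth for resolvents of elliptic cone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gil, Krainer, and Mendoza that a
closed extension of a parameter-elliptic cone operator inherits the sectors of
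minimal growth of its model operator. The coefficients, the domain, and the
boundary spectrum are unrestricted. The proof compares the two operators
directly near the boundary and uses no pseudodifferential calculus.
\end{abstract}

\maketitle

\section{Introduction}

Seeley's construction of complex powers \cite{Seeley} starts from a ray along
which the resolvent of an elliptic operator decays like $|\lambda|^{-1}$. For
cone differential operators, a general criterion for such decay was found by
Gil, Krainer, and Mendoza \cite[Theorem~6.9]{GKM2}. The aim of this paper is to
prove their theorem by elementary a priori estimates.

Earlier results, such as those in \cite{Le97,SchrSe05}, required the domain to
be dilation invariant. The proof in \cite{GKM2} removes this restriction by
building a parametrix on the minimal domain in a parameter-dependent cone
calculus, completing it with trace and potential conditions, and inverting a
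finite dimensional family obtained by reduction to the boundary. Krainer
\cite{Krainer} carried that method over to boundary value problems. Schrohe and
Seiler \cite{SchrSe18} treated $L^p$ spaces and the $H_\infty$-calculus under an
additional condition on the boundary spectrum, again within the cone calculus.
A semiclassical calculus for cone operators is due to Hintz \cite{Hintz}. We
know of no earlier proof of the general theorem that does without such a
calculus.

Let $A$ be a cone operator of order $m$ on a compact manifold $M$ with boundary
$Y$, and let $A_\wedge$ be its model operator on $Y^\wedge=[0,\infty)\times Y$,
obtained by freezing the coefficients at $x=0$. To the domain $\Dom$ of a closed
extension of $A$ corresponds a domain $\Dom_\wedge$ for $A_\wedge$. The theorem
(Theorem~\ref{Main} below) says that if $A$ is $c$-elliptic with parameter in a
closed sector $\Lambda$, then for $\lambda\in\Lambda$ large
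\[
 \|(A_{\wedge,\Dom_\wedge}-\lambda)^{-1}\|=O(|\lambda|^{-1})
 \quad\Longrightarrow\quad
 \|(A_\Dom-\lambda)^{-1}\|=O(|\lambda|^{-1}),
\]
the existence of the second resolvent being part of the conclusion.

The obstacle to a perturbation argument is that $\Dom$ and $\Dom_\wedge$ differ
near $Y$: a singular function $\psi$ of $A_\wedge$ needs higher order
corrections to become a singular function $\tilde\psi$ of $A$. We insert these
corrections only in the layer $x\lesssim|\lambda|^{-1/m}$. This defines a
bijection $J_\lambda$ between the elements of $\Dom_\wedge$ and of $\Dom$
supported in $x<\delta$, and we show that
\begin{equation}\label{IntroEstimate}
 \|(A-\lambda)J_\lambda u-(A_\wedge-\lambda)u\|
 \le \bigl(C\delta+o(1)\bigr)\bigl(\|A_\wedge u\|+|\lambda|\,\|u\|\bigr)
\end{equation}
as $|\lambda|\to\infty$. The proof is a count of powers of $|\lambda|$. It needs
none of the recursive identities satisfied by the corrections, because the term
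they control is merely required to be bounded. Together with the usual interior
estimate, \eqref{IntroEstimate} yields both the lower bound for $A_\Dom-\lambda$
and its surjectivity. No index computation and no description of the adjoint
domain is needed.

Several ingredients are borrowed. Freezing coefficients in the presence of a
parameter goes back to Agmon \cite{Agmon} and Agranovich--Vishik \cite{AV}, and
has been applied to conic Laplacians, for instance by Roidos \cite{Roidos}.
Lemma~\ref{Minimal} is a local form of the approximation lemma in
\cite[Section~3]{GKM2}, cf.\ \cite[Section~1.3]{Le97}; we obtain it by
Kondrat'ev's Mellin transform argument \cite{K1}. Cutting off singular functions
at the scale $|\lambda|^{-1/m}$ is an idea from \cite[Section~6]{GKM2}, where it
serves to estimate the reduction to the boundary, and a norm equivalent to
\eqref{LambdaNorm} appears in \cite{GKM3}. What we add is the direct comparison
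\eqref{IntroEstimate} and the deduction of the theorem from it. Apart from
classical elliptic estimates, we quote only the description of the domains
through which $\Dom_\wedge$ is defined.

Section~\ref{sec-Prelim} fixes the notation. In Section~\ref{sec-Domains} we
recall the correspondence between domains and compare the minimal ones.
Estimate \eqref{IntroEstimate} is proved in Section~\ref{sec-Comparison}, and
the theorem in Section~\ref{sec-Resolvents}.

\section{Preliminaries}\label{sec-Prelim}

Let $E\to M$ be a Hermitian vector bundle, $x$ a defining function of $Y$, and
$\mathfrak m$ a positive $b$-density. We fix a collar $[0,1)\times Y$ on which
$\mathfrak m=\frac{dx}{x}\otimes\mathfrak m_Y$ and $E$ is isometrically the
pull-back of $E|_Y$, and regard the collar also as part of $Y^\wedge$. With the
customary normalization of the weight, the reference spaces are
\[
 H=x^{-m/2}L^2_b(M;E),\qquad H_\wedge=x^{-m/2}L^2_b(Y^\wedge;E),
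\]
both with the norm $\|u\|^2=\int|u|^2x^m\,\mathfrak m$.

An operator $A\in x^{-m}\Diff_b^m(M;E)$, $m\ge1$, is a differential operator on
$\open M$ which in the collar has the form
\[
 A=x^{-m}\sum_{j=0}^m a_j(x)(xD_x)^j,\qquad
 a_j\in C^\infty\bigl([0,1),\Diff^{m-j}(Y;E)\bigr).
\]
Its model operator and conormal symbol are
\[
 A_\wedge=x^{-m}\sum_{j=0}^m a_j(0)(xD_x)^j,\qquad
 \hat P_0(\sigma)=\sum_{j=0}^m a_j(0)\sigma^j,
\]
and $A^\star$ is its formal adjoint in $H$. The $c$-symbol $\csym(A)$ is the
usual principal symbol over $\open M$; in the frame $dx,x\,dy$ of ${}^cT^*M$ it
extends smoothly to $x=0$. Throughout the paper $\Lambda\subset\C$ is a closed
sector with vertex $0$, and $A$ is \emph{$c$-elliptic with parameter} in
$\Lambda$:
\[
 \csym(A)-\lambda\ \text{ is invertible on }
 ({}^cT^*M\times\Lambda)\setminus0 .
\]
In particular, $A$, $A^\star$, and $A_\wedge$ are elliptic in the interior.

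The boundary spectrum $\spec_b(A)$ consists of the $\sigma\in\C$ for which
$\hat P_0(\sigma)$ is not invertible. Since $\hat P_0(\sigma)$ is elliptic with
parameter $\Re\sigma$, the classical theory \cite{AV,K1} gives that $\spec_b(A)$
has finitely many points in each horizontal strip of finite width, and that on
each horizontal line disjoint from $\spec_b(A)$
\begin{equation}\label{ConormalEstimate}
 \sum_{j=0}^m|\sigma|^j\|v\|_{H^{m-j}(Y)}\le C\|\hat P_0(\sigma)v\|_{L^2(Y)},
 \qquad v\in C^\infty(Y;E).
\end{equation}

The dilations $(\kappa_\varrho u)(x,y)=\varrho^{m/2}u(\varrho x,y)$,
$\varrho>0$, are unitary on $H_\wedge$ and satisfy
\begin{equation}\label{Homogeneity}
 A_\wedge\kappa_\varrho=\varrho^m\kappa_\varrho A_\wedge .
\end{equation}

A \emph{cut-off function} is a function in $C_0^\infty([0,1))$ with values in
$[0,1]$ that equals $1$ near $0$. We fix one, $\omega$, equal to $1$ on
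$[0,\frac14]$ and supported in $[0,\frac12]$, and put
$\omega_\varrho(x)=\omega(\varrho x)$. The symbol $o(1)$ denotes a number that
tends to $0$ as $|\lambda|\to\infty$. It may depend on cut-off functions chosen
beforehand, but never on the section being estimated.

\section{Closed extensions}\label{sec-Domains}

For $T=A$, $A^\star$, or $A_\wedge$, let $\Dom_{\max}(T)$ be the space of those
$u$ in the reference space for which $Tu$ lies in the reference space. Let
$\Dom_{\min}(T)$ be the closure, in the graph norm, of the smooth sections with
compact support in the interior. We write $\Dom_{\min}$, $\Dom_{\max}$ for
$T=A$, and $\Dom_{\wedge,\min}$, $\Dom_{\wedge,\max}$ for $T=A_\wedge$. By
\eqref{Homogeneity}, the last two spaces are $\kappa$-invariant.

We recall how the domain $\Dom_\wedge$ is defined. Let
$\Sigma=\spec_b(A)\cap\{|\Im\sigma|<m/2\}$. For $\sigma\in\Sigma$ let
$\Sing_\sigma$ be the finite dimensional space of solutions of $A_\wedge\psi=0$
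of the form
\[
 \psi=x^{i\sigma}\sum_k c_k(y)\log^kx,\qquad c_k\in C^\infty(Y;E).
\]
Put $\Sing=\bigoplus_{\sigma\in\Sigma}\Sing_\sigma$, and fix a norm
$\|\cdot\|_\Sing$ on this space. There is an injective linear map
$\psi\mapsto\tilde\psi=\theta^{-1}\psi$ on $\Sing$ such that
\begin{equation}\label{Theta}
 \tilde\psi-\psi=\sum_{j=1}^m x^{i\sigma+j}\sum_k c_{jk}(y)\log^kx
 \quad\text{for }\psi\in\Sing_\sigma,
\end{equation}
with finite sums and smooth coefficients, and such that
\begin{equation}\label{MaxDomains}
 \Dom_{\wedge,\max}=\Dom_{\wedge,\min}\oplus\omega\Sing,\qquad
 \Dom_{\max}=\Dom_{\min}\oplus\omega\,\theta^{-1}\Sing .
\end{equation}
See \cite[Section~4, Theorem~4.12]{GKM1}, which builds on \cite{Le97,GiMe}, and
the accounts in \cite[Section~2]{GKM5} and \cite[Section~3]{SchrSe18}. (The
class of an element of $\Dom_{\max}$ modulo $\Dom_{\min}$ is determined by its
terms $x^{i\tau}\log^kx$ with $\Im\tau>-m/2$, and \cite{GKM2} records only
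these. We keep the further terms so that $\omega\tilde\psi$ belongs to
$\Dom_{\max}$ in all cases.)

Thus the domain $\Dom$ of a closed extension $A_\Dom$ determines a subspace
$V\subset\Sing$, and with it the \emph{associated domain} $\Dom_\wedge$, by
\begin{equation}\label{Domains}
 \Dom=\Dom_{\min}\oplus\omega\,\theta^{-1}V,\qquad
 \Dom_\wedge=\Dom_{\wedge,\min}\oplus\omega V.
\end{equation}
In \eqref{MaxDomains} and \eqref{Domains} one may replace $\omega$ by any other
cut-off function, since this changes $\omega\psi$ and $\omega\tilde\psi$ by
smooth sections with compact support in the interior.

\begin{lemma}\label{Commutator}
Let $T$ be $A$, $A^\star$, or $A_\wedge$, and let $\vp$ be a cut-off function or
a smooth function with compact support in the interior. Then multiplication by
$\vp$ is continuous on $\Dom_{\max}(T)$ and on $\Dom_{\min}(T)$, and
\[
 \|[T,\vp]u\|\le o(1)\bigl(\|Tu\|+|\lambda|\,\|u\|\bigr)
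 \quad\text{for }u\in\Dom_{\max}(T).
\]
\end{lemma}

\begin{proof}
The commutator has order at most $m-1$, and its coefficients have compact
support in the interior. The interior elliptic estimate and interpolation
between $H^m$ and $L^2$ therefore give
$\|[T,\vp]u\|\le\eps\|Tu\|+C_\eps\|u\|$ for every $\eps>0$. All assertions
follow.
\end{proof}

If $\mathcal X$ is a space of sections over $M$ or $Y^\wedge$, we write
$\mathcal X(\delta)$ for the subspace of elements whose support is a compact
subset of $[0,\delta)\times Y$. By the lemma and \eqref{Domains}, a cut-off
function supported in $[0,\delta)$ maps $\Dom$ into $\Dom(\delta)$ and
$\Dom_\wedge$ into $\Dom_\wedge(\delta)$.

\begin{lemma}\label{Minimal}
There are $C>0$ and $\delta_0\in(0,\frac12]$ such that, for
$0<\delta\le\delta_0$, we have
$\Dom_{\min}(\delta)=\Dom_{\wedge,\min}(\delta)$, and on this space
\begin{equation}\label{MinimalEstimate}
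 \|(A-A_\wedge)u\|\le C\delta\,\|A_\wedge u\|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1)$ so that the line $\Im\sigma=\alpha-m/2$ misses
$\spec_b(A)$. Let $\delta\le\frac12$ and
$u\in C_0^\infty((0,\delta)\times Y;E)$. The Mellin transform
$\hat u(\sigma)=\int x^{-i\sigma}u\,\frac{dx}x$ turns $xD_x$ into multiplication
by $\sigma$. Plancherel's theorem on the chosen line and
\eqref{ConormalEstimate} give
\[
 \sum_{j=0}^m\int_0^\infty
 \bigl\|x^{\alpha-m}(xD_x)^ju\bigr\|^2_{H^{m-j}(Y)}\,x^m\,\frac{dx}x
 \le C\|x^\alpha A_\wedge u\|^2 .
\]
For $x\le\delta$, the norm of $a_j(x)-a_j(0):H^{m-j}(Y)\to L^2(Y)$ is at most
$Cx\le C\delta^{1-\alpha}x^\alpha$. Hence
\[
 \|(A-A_\wedge)u\|\le C\delta^{1-\alpha}\|x^\alpha A_\wedge u\|
 \le C\delta\|A_\wedge u\|.
\]
Take $\delta_0$ with $C\delta_0\le\frac12$. For $\delta\le\delta_0$ the graph
norms of $A$ and $A_\wedge$ are then equivalent on
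$C_0^\infty((0,\delta)\times Y;E)$.

Now let $u$ belong to $\Dom_{\min}(\delta)$ or to $\Dom_{\wedge,\min}(\delta)$.
Multiply an approximating sequence of test sections by a cut-off function that
is supported in $[0,\delta)$ and equals $1$ on the support of $u$. By
Lemma~\ref{Commutator} the new sequence converges to $u$ in one of the two graph
norms, hence in both. So $u$ belongs to both spaces and satisfies
\eqref{MinimalEstimate}.
\end{proof}

\section{Comparison with the model operator}\label{sec-Comparison}

In this section $\lambda$ is any complex number with $|\lambda|\ge1$, and
$\varrho=|\lambda|^{1/m}$. On $\Dom_{\wedge,\max}$ we use the norm
\begin{equation}\label{LambdaNorm}
 \|u\|_\lambda=\|A_\wedge u\|+|\lambda|\,\|u\|.
\end{equation}
For $\sigma\in\Sigma$ put $b_\sigma=m/2+\Im\sigma$, so that $0<b_\sigma<m$. Fix
$\eps\in(0,\frac12)$ smaller than all the $b_\sigma$.

By \eqref{MaxDomains}, every $u\in\Dom_{\wedge,\max}$ has a unique decomposition
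\begin{equation}\label{Splitting}
 u=u_0+\omega_\varrho\psi,\qquad u_0\in\Dom_{\wedge,\min},\quad
 \psi=\sum_{\sigma\in\Sigma}\psi_\sigma,\quad \psi_\sigma\in\Sing_\sigma .
\end{equation}

\begin{lemma}\label{Scaling}
With $C$ independent of $u$ and $\lambda$,
\[
 \|A_\wedge u_0\|\le C\|u\|_\lambda,\qquad
 \|\psi_\sigma\|_\Sing\le C\varrho^{-b_\sigma+\eps}\|u\|_\lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{Homogeneity}, the graph norm of
$\kappa_\varrho^{-1}u=\kappa_\varrho^{-1}u_0+\omega\,\kappa_\varrho^{-1}\psi$
equals $\varrho^{-m}\|u\|_\lambda$. The projections belonging to the fixed
decomposition
$\Dom_{\wedge,\max}=\Dom_{\wedge,\min}\oplus\bigoplus_\sigma\omega\Sing_\sigma$
are continuous, because the first summand is closed and the others are finite
dimensional. Therefore
\[
 \varrho^{-m}\|A_\wedge u_0\|
 +\sum_\sigma\|\kappa_\varrho^{-1}\psi_\sigma\|_\Sing
 \le C\varrho^{-m}\|u\|_\lambda .
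\]
On $\Sing_\sigma$ the operator $\kappa_\varrho$ is $\varrho^{m/2+i\sigma}$ times
a polynomial in $\log\varrho$, so its norm there is at most
$C\varrho^{m-b_\sigma+\eps}$. This gives the second estimate.
\end{proof}

\begin{lemma}\label{Singular}
For $\psi\in\Sing_\sigma$ and $\varrho\ge1$,
\[
 \|A(\omega_\varrho\tilde\psi)-A_\wedge(\omega_\varrho\psi)\|
 +\varrho^m\|\omega_\varrho(\tilde\psi-\psi)\|
 \le C\bigl(1+\varrho^{b_\sigma-1+\eps}\bigr)\|\psi\|_\Sing .
\]
\end{lemma}

\begin{proof}
Let $\|\psi\|_\Sing=1$, $b=b_\sigma$, and $r=\tilde\psi-\psi$. By \eqref{Theta},
for $0<x\le\frac12$ we have
\[
 |\psi|\le Cx^{m/2-b-\eps},\qquad |r|\le Cx^{m/2-b+1-\eps},
\]
and the same bounds hold after applying any fixed product of $x\partial_x$ and
vector fields on $Y$. In particular,
\[
 \varrho^m\|\omega_\varrho r\|
 \le C\varrho^m\Bigl(\int_0^{1/\varrho}x^{2(m-b+1-\eps)}\frac{dx}x\Bigr)^{1/2}
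 \le C\varrho^{b-1+\eps}.
\]
Since $A_\wedge\psi=0$,
\[
 A(\omega_\varrho\tilde\psi)-A_\wedge(\omega_\varrho\psi)
 =\omega_\varrho A\tilde\psi+[A,\omega_\varrho]r
  +[A-A_\wedge,\omega_\varrho]\psi .
\]
The first term on the right is bounded in $H$ uniformly in $\varrho$, simply
because $\omega\tilde\psi\in\Dom_{\max}$. The other two are supported where
$\frac14\le\varrho x\le\frac12$. They are pointwise
$O(x^{-m/2-b+1-\eps})$, uniformly in $\varrho$, because each
$(x\partial_x)^k\omega_\varrho$ is bounded independently of $\varrho$ and
$A-A_\wedge\in x^{1-m}\Diff_b^m$. Their norms are thus
$O(\varrho^{b-1+\eps})$.
\end{proof}

\begin{proposition}\label{Comparison}
Let $0<\delta\le\delta_0$ and $|\lambda|\ge\delta^{-m}$. In the notation of
\eqref{Splitting}, the formula
\[
 J_\lambda u=u_0+\omega_\varrho\tilde\psi
\]
defines a linear bijection $J_\lambda:\Dom_\wedge(\delta)\to\Dom(\delta)$, and
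\begin{align}
 |\lambda|\,\|J_\lambda u-u\|&\le o(1)\|u\|_\lambda, \label{Close}\\
 \|(A-\lambda)J_\lambda u-(A_\wedge-\lambda)u\|
 &\le\bigl(C_1\delta+o(1)\bigr)\|u\|_\lambda, \label{Intertwine}
\end{align}
where $C_1$ is independent of $\delta$, $\lambda$, and $u$.
\end{proposition}

\begin{proof}
As $\omega_\varrho$ is supported in $[0,\delta)$, \eqref{Domains} gives
\[
 \Dom_\wedge(\delta)=\Dom_{\wedge,\min}(\delta)\oplus\omega_\varrho V,\qquad
 \Dom(\delta)=\Dom_{\min}(\delta)\oplus\omega_\varrho\theta^{-1}V.
\]
The first summands agree by Lemma~\ref{Minimal}, so $J_\lambda$ is a bijection.
Lemmas~\ref{Minimal} and~\ref{Scaling} give
$\|(A-A_\wedge)u_0\|\le C_1\delta\|u\|_\lambda$. By Lemmas~\ref{Scaling}
and~\ref{Singular}, the contribution of $\psi_\sigma$ to the left side of
\eqref{Close} or \eqref{Intertwine} is at most
\[
 C\bigl(1+\varrho^{b_\sigma-1+\eps}\bigr)\varrho^{-b_\sigma+\eps}\|u\|_\lambda
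 =C\bigl(\varrho^{-b_\sigma+\eps}+\varrho^{-1+2\eps}\bigr)\|u\|_\lambda .
\]
Both exponents are negative by the choice of $\eps$.
\end{proof}

\section{Resolvents}\label{sec-Resolvents}

We call $\Lambda$ a \emph{sector of minimal growth} for a closed operator $T$ if
$T-\lambda$ is invertible for all large $\lambda\in\Lambda$ and
$\|(T-\lambda)^{-1}\|=O(|\lambda|^{-1})$. Since
$T(T-\lambda)^{-1}=1+\lambda(T-\lambda)^{-1}$, this bound is equivalent to the
uniform boundedness of the resolvent as a map into the domain with its graph
norm.

\begin{theorem}[Gil--Krainer--Mendoza]\label{Main}
Let $A\in x^{-m}\Diff_b^m(M;E)$ be $c$-elliptic with parameter in $\Lambda$, let
$A_\Dom$ be any closed extension of $A$ in $x^{-m/2}L^2_b(M;E)$, and let
$\Dom_\wedge$ be the associated domain. If $\Lambda$ is a sector of minimal
growth for $A_{\wedge,\Dom_\wedge}$, then it is a sector of minimal growth for
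$A_\Dom$.

Moreover, for large $\lambda\in\Lambda$ the operator $A_{\Dom_{\min}}-\lambda$
has a bounded left inverse $B(\lambda):H\to\Dom_{\min}$. For every such left
inverse, $\Pi(\lambda)=1-(A-\lambda)B(\lambda)$ is a projection of finite rank
onto a complement of $\rg(A_{\Dom_{\min}}-\lambda)$, and
\begin{equation}\label{Representation}
 (A_\Dom-\lambda)^{-1}=B(\lambda)+(A_\Dom-\lambda)^{-1}\Pi(\lambda).
\end{equation}
\end{theorem}

The only ingredient still missing is the classical interior estimate. We
include its proof.

\begin{lemma}\label{Interior}
Let $\chi$ be a cut-off function. For large $\lambda\in\Lambda$ and all
$u\in\Dom_{\max}$,
\[
 |\lambda|\,\|(1-\chi)u\|\le C\|(A-\lambda)u\|+o(1)|\lambda|\,\|u\|.
\]
The same holds with $A^\star-\bar\lambda$ in place of $A-\lambda$, for
$u\in\Dom_{\max}(A^\star)$.
\end{lemma}

\begin{proof}
Work in a chart and a trivialization about $p\in\open M$, and let $A_p$ be the
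principal part of $A$ with its coefficients frozen at $p$. By ellipticity with
parameter and homogeneity, the inverse of the symbol of $A_p-\lambda$ at the
covector $\zeta$ is $O\bigl((|\zeta|^m+|\lambda|)^{-1}\bigr)$. Plancherel's
theorem gives
\[
 \|v\|_{H^m}+|\lambda|\,\|v\|\le C_p\|(A_p-\lambda)v\|,\qquad
 \lambda\in\Lambda,\ |\lambda|\ge1,
\]
for $v\in H^m$ supported near $p$. If the support lies in a small enough
neighborhood of $p$, then
$\|(A-A_p)v\|\le(2C_p)^{-1}\|v\|_{H^m}+C\|v\|$. For such $v$ and large
$\lambda\in\Lambda$ we conclude that
$|\lambda|\,\|v\|\le2C_p\|(A-\lambda)v\|$.

Write $1-\chi$ as a finite sum of smooth functions $\vp_j$ with compact support
in such neighborhoods. Taking $v=\vp_ju$, which lies in $H^m$ by elliptic
regularity, we get
\[
 |\lambda|\,\|(1-\chi)u\|\le C\|(A-\lambda)u\|+C\sum_j\|[A,\vp_j]u\|.
\]
Now use Lemma~\ref{Commutator} and $\|Au\|\le\|(A-\lambda)u\|+|\lambda|\,\|u\|$.
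The argument applies equally to $A^\star-\bar\lambda$, whose symbol is the
adjoint of that of $A-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Throughout, $\lambda\in\Lambda$ is large. By hypothesis,
$A_\wedge-\lambda:\Dom_\wedge\to H_\wedge$ is bijective and
\begin{equation}\label{Model}
 \|w\|_\lambda\le C_0\|(A_\wedge-\lambda)w\|\quad\text{for }w\in\Dom_\wedge .
\end{equation}
Fix $\delta\le\delta_0$ with $C_0C_1\delta\le\frac14$, and fix a cut-off
function $\chi$ supported in $[0,\delta)$.

\medskip
{\sc Step 1: The lower bound.}
Let $u\in\Dom$. By Proposition~\ref{Comparison}, $\chi u=J_\lambda w$ for some
$w\in\Dom_\wedge(\delta)$. From \eqref{Model} and \eqref{Intertwine},
\[
 \|w\|_\lambda\le C_0\|(A-\lambda)\chi u\|
 +\bigl(\tfrac14+o(1)\bigr)\|w\|_\lambda .
\]
Absorbing the last term, and then using \eqref{Close} and
Lemma~\ref{Commutator}, we obtain
\[
 |\lambda|\,\|\chi u\|\le2\|w\|_\lambda\le4C_0\|(A-\lambda)\chi u\|
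 \le C\|(A-\lambda)u\|+o(1)|\lambda|\,\|u\|.
\]
Adding the estimate of Lemma~\ref{Interior} and absorbing once more gives
\begin{equation}\label{LowerBound}
 |\lambda|\,\|u\|\le C\|(A-\lambda)u\|\quad\text{for }u\in\Dom .
\end{equation}
So the closed operator $A_\Dom-\lambda$ is injective and has closed range.

\medskip
{\sc Step 2: Surjectivity.}
Let $v\in H$ be orthogonal to the range of $A_\Dom-\lambda$. Then
$(A^\star-\bar\lambda)v=0$ in $\open M$, so Lemma~\ref{Interior} gives
\[
 \|v-\chi^2v\|\le2\|(1-\chi)v\|\le o(1)\|v\|.
\]
Let $w\in\Dom_\wedge$ solve $(A_\wedge-\lambda)w=\chi v$. Then
$\|w\|_\lambda\le C_0\|v\|$ by \eqref{Model}, and
$\|[A_\wedge,\chi]w\|\le o(1)\|v\|$ by Lemma~\ref{Commutator}. Consequently
$\chi w\in\Dom_\wedge(\delta)$ satisfies
\[
 \|\chi w\|_\lambda\le\bigl(C_0+o(1)\bigr)\|v\|,\qquad
 \|(A_\wedge-\lambda)\chi w-v\|\le o(1)\|v\|.
\]
For $u=J_\lambda(\chi w)\in\Dom$, estimate \eqref{Intertwine} now yields
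\[
 \|(A-\lambda)u-v\|\le\bigl(\tfrac14+o(1)\bigr)\|v\|\le\tfrac12\|v\|.
\]
The left side is at least $\|v\|$, because $v$ is orthogonal to $(A-\lambda)u$.
Hence $v=0$. Thus $A_\Dom-\lambda$ is bijective, and by \eqref{LowerBound}
$\Lambda$ is a sector of minimal growth for $A_\Dom$.

\medskip
{\sc Step 3: The representation.}
The isomorphism $A-\lambda:\Dom\to H$ maps $\Dom_{\min}$ onto a closed subspace
of finite codimension. Composing the orthogonal projection onto this subspace
with $(A_\Dom-\lambda)^{-1}$ gives a bounded left inverse of
$A_{\Dom_{\min}}-\lambda$. If $B(\lambda):H\to\Dom_{\min}$ is any left inverse,
then $(A-\lambda)B(\lambda)$ is a projection onto the same subspace, which
proves the claim about $\Pi(\lambda)$. Finally, apply $(A_\Dom-\lambda)^{-1}$ to
$1=(A-\lambda)B(\lambda)+\Pi(\lambda)$. Since $\Dom_{\min}\subset\Dom$, the
result is \eqref{Representation}.
\end{proof}

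\begin{remark}
In \cite[Theorem~6.9]{GKM2}, formula \eqref{Representation} is stated for one
particular left inverse, the parametrix constructed in Section~5 of that paper.
Theorem~\ref{Main} covers it along with all others. The symbolic structure of
that parametrix is the subject of a separate theorem in \cite{GKM2}, which is
neither used nor reproved here.
\end{remark}

\end{document}
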